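\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Generating Functions for Unbalanced P\'olya Urns:\\
Convergence of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janson asked whether moments converge in the limit theorems for P\'olya urns
that are not balanced. We answer this for urns with any number of colours,
random integer replacements that remove at most the drawn ball, and a simple
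leading eigenvalue. The tool is a generating function that satisfies a
first-order partial differential equation, which we follow along its
characteristics. For irreducible urns the answer is positive: the $p$-th
moment converges as soon as the replacements have a finite $p$-th moment. For
reducible urns it can be negative, and we determine the critical order. This
order depends on the initial composition. It can be smaller than two, so that
the variance grows faster than $n$ although the usual central limit theorem
holds.
\end{abstract}

\section{Introduction}\label{sec.intro}

A P\'olya urn with $q$ colours is a Markov chain $X_n$ on $\Z_0^q$, where
$\Z_0=\{0,1,2,\dots\}$. At each step colour $i$ is drawn with probability
$a_iX_{n,i}/(a\cdot X_n)$, and an independent copy of a random vector $\xi_i$
is added to the urn. The numbers $a_i\ge0$ are the \emph{activities}, and the
chain stops if $a\cdot X_n=0$. The urn is \emph{balanced} if every draw
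increases $a\cdot X_n$ by the same constant. The limit laws of $X_n$ are known
without this assumption \cite{AK,J04}. Janson's work on moments \cite{J20,J25}
needs it, and leaves the following problem open (see also the introduction of
\cite{Des}):

\begin{question}\label{q.main}
For an urn that is not balanced, do the moments of the normalized composition
converge to those of the limit law? In particular, when the central limit
theorem holds on the scale $\sqrt n$ with covariance matrix $\Sigma$, is the
covariance matrix of $X_n$ equal to $n\Sigma+o(n)$?
\end{question}

The balanced case has a long history. Two-colour urns were treated by Bagchi
and Pal \cite{BP}, and analytically by Flajolet and his collaborators
\cite{FGP,FDP}. Pouyanne \cite{Pou} dealt with large urns with any number of
colours, and Janson and Pouyanne \cite{JP} with small irreducible ones. Janson
obtained the mean and variance \cite{J20}, and then all moments \cite{J25}, for
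random replacements. The closest earlier result is due to Desmarais
\cite{Des}, who requires balance only in expectation: $a\cdot\E\xi_i$ must not
depend on the colour drawn. In the opposite direction, the non-Gaussian limits
of some unbalanced triangular urns are known to have infinite moments
\cite{J06,J24}.

We make no assumption of balance. Let $A$ be the matrix whose $j$-th column is
$a_j\E\xi_j$, let $e_i$ be the unit vectors, and let $|\cdot|$ be the $\ell^1$
norm. Throughout the paper we suppose that:
\begin{itemize}
\item[(H1)] $e_i+\xi_i\in\Z_0^q$ and $\E|\xi_i|^2<\infty$ for all $i$.
\item[(H2)] The largest real eigenvalue $\lambda$ of $A$ is positive and
algebraically simple.
\end{itemize}
The off-diagonal entries of $A$ are nonnegative. Hence all other eigenvalues
have real part less than $\lambda$, and $\lambda$ has right and left
eigenvectors $v,\ell\ge0$, which we normalize by $a\cdot v=\ell\cdot v=1$. We
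call the colours in $D=\{i:\ell_i>0\}$ \emph{leading}, and the others
\emph{subordinate}. The identity
\begin{equation}\label{eq.ell}
a_i\,\E(\ell\cdot\xi_i)\;=\;\lambda\ell_i
\end{equation}
shows that leading colours have positive activity, and that drawing a
subordinate ball never adds a leading one. Our last standing hypothesis is:
\begin{itemize}
\item[(H3)] The deterministic initial composition $X_0$ contains a leading
ball.
\end{itemize}

Let $K_n$ be the number of leading balls after $n$ draws, and let $\cS$ be the
event that $K_n>0$ for all $n$. It is certain if no balls are ever removed.
Let $\lambda_2$ be the largest real part of an eigenvalue of $A$ other than
$\lambda$ (with $\lambda_2=-\infty$ if $q=1$), and let $d+1$ be the largest size
of a Jordan block with this real part. Put $Y_n=X_n-n\lambda v$,
$\sigma=\max(1/2,\lambda_2/\lambda)$, and, for real $n\ge1$,
\begin{equation}
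b(n)\;=\;\begin{cases}
n^{1/2} & \text{if $\lambda_2<\lambda/2$,}\\
n^{1/2}(1+\log n)^{d+1/2} & \text{if $\lambda_2=\lambda/2$,}\\
n^{\sigma}(1+\log n)^{d} & \text{if $\lambda_2>\lambda/2$.}
\end{cases}
\end{equation}
We say that $i$ \emph{can produce} $j$ if there is a chain $i=i_0,\dots,i_m=j$,
with $m\ge0$, such that $A_{i_{l+1}i_l}>0$ for all $l<m$. The limit theorems we
refer to use one more condition, which our estimates do not need:
\begin{itemize}
\item[(H4)] Each leading colour can produce every colour.
\end{itemize}
Under (H1)--(H4), and conditionally on $\cS$, Janson
\cite[Theorems~3.22--3.24]{J04} proved the following. If
$\lambda_2\le\lambda/2$, then $Y_n/b(n)$ converges in distribution to a centred
Gaussian vector. If $\lambda_2>\lambda/2$, there are finitely many real
frequencies $\omega$ and random vectors $U_\omega$ such that
\begin{equation}\label{eq.large}
Y_n/b(n)-\sum_\omega n^{\mathrm i\omega}U_\omega\;\longrightarrow\;0
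\qquad\text{almost surely.}
\end{equation}

We approach Question~\ref{q.main} with the method that Barbero, Salas and
Villase\~nor \cite{BSV} applied to the Graham--Knuth--Patashnik recurrence. A
recurrence with affine coefficients becomes a first-order partial differential
equation (PDE) for a generating function. Its solution by characteristics
gives information on individual rows even when the flow has no closed form.

The recurrence for $\PP(X_n=k)$ has the denominator $a\cdot k$, which without
balance is not a function of $n$. Following a device of Morcrette \cite{Mor},
we absorb it into the unknown. For compositions $k$ with a leading ball, put
\begin{equation}\label{def.H}
T(n,k)\;=\;\frac{\PP(X_n=k)}{a\cdot k}\,,\qquad
H(x,z)\;=\;\sum_{n,k}T(n,k)\,x^kz^n\,,
\end{equation}
where $x^k=\prod_ix_i^{k_i}$ and $0^0=1$. The recurrence for $T(n,k)$ has affine
coefficients. When $\cS$ is certain, it is equivalent to
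\begin{equation}\label{eq.PDE}
-\sum_{i=1}^qF_i(x,z)\,\frac{\partial H}{\partial x_i}\;=\;x^{X_0}\,,\qquad
F_i(x,z)\;=\;a_i\left(z\,\E\,x^{e_i+\xi_i}-x_i\right).
\end{equation}

The outcome depends on whether subordinate balls can multiply on their own.
For a composition $k$, restrict $A$ to the colours that the subordinate balls
of $k$ can produce. Let $\mu(k)$ be the largest real eigenvalue of this
restriction if it is positive, and let $\mu(k)=0$ otherwise or if $k$ has no
subordinate balls. A positive $\mu(k)$ is an eigenvalue of $A$ with an
eigenvector orthogonal to $\ell$, so it is at most $\lambda_2$. We call $k$
\emph{attainable} if it has a leading ball and $\PP(X_n=k)>0$ for some $n$.

\begin{definition}\label{def.types}
An urn is of {\bf Type~I} if $\mu(k)=0$ for every attainable $k$, and of
{\bf Type~II} otherwise.
\end{definition}

We shall prove that Question~\ref{q.main} has a positive answer for Type~I.
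For Type~II there is a finite critical order $p_*$, given by \eqref{def.beta}.
If the replacements have a finite moment of order $p\ge1$, the $p$-th moments
follow the limit law when $p<p_*$, and exceed its scale by a power of $n$ when
$p>p_*$. Table~\ref{table.examples} gives some examples.

\medskip
\noindent\textbf{Remarks:}
1. An irreducible urn has no subordinate colours, so it is of Type~I. An urn
that is balanced in expectation has $\ell=a$, so its subordinate colours are
inactive and it is also of Type~I. This is why no critical order appears in
\cite{JP,J20,J25,Des}.

2. When no balls are removed and $\lambda_2<\lambda/2$, the critical order is
\begin{equation}\label{eq.explicit}
p_*\;=\;2\min_k\left(\frac1{\mu(k)}-\frac1\lambda\right)
\sum_{i\in D}k_i\,a_i\,\PP(\ell\cdot\xi_i>0)\,,
\end{equation}
where $k$ runs over the attainable compositions with $\mu(k)>0$.

3. We do not treat a multiple eigenvalue $\lambda$, nor draws that remove balls
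other than the one drawn. Irreducible urns with nonnegative real replacements
are covered in Appendix~\ref{app.real}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcll}
\hline\hline
Urn & Type & Orders & Reference\\
\hline
Balanced & I & all $p$ & \cite{JP,J25}\\
Balanced in expectation & I & all $p$ & \cite{Des}\\
Irreducible, unbalanced & I & all $p$ & Corollary~\ref{cor.I}\\
\hline
$\xi_1=(3,1)$, $\xi_2=(0,1)$, $X_0=(1,0)$ & II & $p<16/3$ &
Appendix~\ref{app.two}\\
$\xi_1=(3,1)$, $\xi_2=(0,1)$, $X_0=(1,1)$ & II & $p<4/3$ &
Appendix~\ref{app.two}\\
\hline\hline
\end{tabular}
\caption{\label{table.examples}
Orders $p\ge1$ for which $\E(|Y_n/\sqrt n|^p\mid\cS)$ tends to its Gaussian
value, for urns with bounded replacements, (H4) and $\lambda_2<\lambda/2$. In
the last two rows $a=(1,1)$.}
\end{table}

Section~\ref{sec.gf} solves \eqref{eq.PDE} and studies the two ends of the
relevant characteristic. Section~\ref{sec.bounds} bounds a generating function
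of moments and deduces bounds for each $n$. Section~\ref{sec.moments} answers
Question~\ref{q.main} for the two types, and Appendix~\ref{sec.cases} works out
some special families.

\section{Generating functions and characteristics}\label{sec.gf}

We write $\PP_k$ and $\E_k$ when the initial composition is $k$. The letters
$c,C$ denote positive constants that may change from line to line. They never
depend on $n$ or on a time variable, and they depend on $k$ only when this is
indicated.

\subsection{The solution}

We use the embedding of Athreya and Karlin \cite{AK}. Each ball of colour $i$
waits an exponential time of rate $a_i$. It is then drawn and replaced by the
balls $e_i+\xi_i$, which evolve independently in the same way. Let $X(t)$ be
the composition at time $t$, $K(t)$ the number of leading balls, and $N(t)$ the
number of draws so far. Put $Y(t)=X(t)-\lambda vN(t)$. By (H1) the process does
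not explode. At the times $\tau_n$ of the draws it reproduces $X_n$, $K_n$ and
$Y_n$.

The characteristics of \eqref{eq.PDE} are the solutions $u(t;x,z)$ of
\begin{equation}\label{eq.char}
\dot u\;=\;F(u,z)\,,\qquad u(0)=x\,.
\end{equation}
These are the classical backward equations of the embedded process
\cite[Chapter~V]{AN}.

\begin{theorem}\label{theo.gf}
Let $x\in[0,1]^q$ and $z\in[0,1]$, and let $x^\circ$ be $x$ with its leading
coordinates replaced by $0$. Then
\begin{equation}\label{eq.solution}
H(x,z)\;=\;\int_0^\infty
\left[u(t;x,z)^{X_0}-u(t;x^\circ,z)^{X_0}\right]dt\,.
\end{equation}
More generally, for every function $f\ge0$,
\begin{equation}\label{eq.green}
\sum_{n,k}T(n,k)\,f(n,k)\;=\;
\int_0^\infty\E\big[f(N(t),X(t));\,K(t)>0\big]\,dt\,.
\end{equation}
\end{theorem}

\begin{proof}
The process $(N,X)$ visits $(n,k)$ with probability $\PP(X_n=k)$, and then stays
there for a mean time $1/(a\cdot k)$. This gives \eqref{eq.green}. Conditioning
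on the first draw shows that the functions $\E_{e_i}[x^{X(t)}z^{N(t)}]$ solve
\eqref{eq.char}, and the solution is unique because $F$ is Lipschitz on the
cube. By independence, $\E_k[x^{X(t)}z^{N(t)}]=u(t;x,z)^k$. Now take
$f(n,k)=x^kz^n$.
\end{proof}

The coefficients of index about $n$ are detected by $z=e^{-1/n}$. For this $z$,
the characteristic from $\mathbf 1=(1,\dots,1)$ stays near $\mathbf 1$ until the
time
\begin{equation}
t_n\;=\;\lambda^{-1}\log n\,,
\end{equation}
and afterwards its leading coordinates fall. We study the two stages
separately.

\subsection{The repelling end}

To obtain convergence of $p$-th moments without assuming higher ones, we use
functions slightly more general than powers. A convex function $\Phi$ on
$[0,\infty)$, vanishing at $0$ and positive elsewhere, is \emph{admissible with
exponents $(p,p')$} if $\E\Phi(|\xi_i|)<\infty$ for all $i$,
\begin{equation}\label{eq.scaling}
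r^p\,\Phi(y)\;\le\;\Phi(ry)\;\le\;r^{p'}\Phi(y)\qquad(r\ge1,\ y\ge0)\,,
\end{equation}
and either $2\le p\le p'<2p$, or $\Phi(y)=y^p$ with $1\le p=p'<2$.

Burkholder's inequality \cite[Theorem~21.1]{Bur} gives, for a martingale $M$
with predictable quadratic variation $\langle M\rangle$ and jumps $\Delta M$,
\begin{equation}\label{eq.burk}
\E\Phi(|M_t-M_0|)\;\le\;C\,\E\Phi\big(\langle M\rangle_t^{1/2}\big)
+C\,\E\sum_{s\le t}\Phi(|\Delta M_s|)\,.
\end{equation}
We apply it to vectors coordinate by coordinate. It is stated in \cite{Bur}
for discrete time. It passes to the continuous-time martingales below, for
which $\langle M\rangle$ is continuous, by stopping at $\tau_n$, sampling on
partitions of vanishing mesh, and letting $n\to\infty$.

\begin{lemma}\label{lem.repel}
Let $\Phi$ be admissible. For all $k\ne0$ and $t\ge0$,
\begin{equation}\label{eq.repel}
\E_k\Phi\big(|Y(t)|/\rho(t)\big)\;\le\;C\,\Phi(|k|)
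\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\rho(t)=b(e^{\lambda t})$;
\item[(b)] $k$ has no leading ball, and $\rho(t)=e^{\nu t}$ for a fixed
$\nu>\mu(k)$.
\end{itemize}
Moreover, $\E_k|X(t)|^2\le C|k|^2e^{2\lambda t}$.
\end{lemma}

\begin{proof}
The case $p<2$ follows from the case $\Phi(y)=y^2$ by Jensen's inequality, so
let $p\ge2$. The vector $V=(X,N)$ jumps by $(\xi_i,1)$ at rate $a_iX_i$. Its
drift is therefore $\widehat AV$, where $\widehat A(X,N)=(AX,a\cdot X)$.

Fix a matrix $L$ and put $\chi(t)=\|Le^{t\widehat A}\|$. For fixed $t$, the
process $Le^{(t-s)\widehat A}V(s)$, $0\le s\le t$, is a martingale ending at
$LV(t)$. Its initial value has norm at most $\chi(t)|k|$. A jump at time $s$ has
norm at most $\chi(t-s)(1+|\xi_i|)$. Its predictable quadratic variation is at
most $C\int_0^t\chi(t-s)^2|X(s)|\,ds$. Suppose that
\begin{equation}\label{eq.two}
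\|X(s)\|_{L^{p'/2}}\le C|k|e^{\nu s}\,,\qquad
\max_{s\le t}\chi(s)^2+\int_0^t\chi(t-s)^2e^{\nu s}\,ds\le C\rho(t)^2 .
\end{equation}
Divide the martingale by $\rho(t)$ and apply \eqref{eq.burk}. Since
$\Phi(y)\le C(1+y^{p'})$, Minkowski's inequality bounds the first term by
$C(1+|k|^{p'/2})$. Since $\Phi(ry)\le r^2\Phi(y)$ for $r\le1$, the second term is
at most
\[
C\rho(t)^{-2}\int_0^t\chi(t-s)^2\,\E_k|X(s)|\,ds\;\le\;C|k|\,.
\]
Both bounds are at most $C\Phi(|k|)$. Thus \eqref{eq.two} implies
\begin{equation}\label{eq.LV}
\E_k\Phi\big(|LV(t)|/\rho(t)\big)\;\le\;C\,\Phi(|k|)\,.
\end{equation}

In case (a) take $\nu=\lambda$. In case (b) delete the colours that $k$ cannot
produce. In both cases $\nu>0$ and $\|e^{t\widehat A}\|\le Ce^{\nu t}$. Hence
the second condition in \eqref{eq.two} holds for $L=I$ and $\rho(t)=e^{\nu t}$,
and
\[
\|V(t)\|_{L^r}\le C|k|e^{\nu t}
\]
holds for $r=1$. If this bound holds for $r$, then \eqref{eq.LV}, applied to a
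power function, gives it for $\min(2r,p)$. So it holds for $r=p$. This proves
the first condition in \eqref{eq.two} and the last assertion of the lemma.
Case (b) now follows from \eqref{eq.LV} with $L=I$, because $|Y|\le C|V|$.

For (a), choose $L$ so that $LV=Y$, and put
\begin{equation}\label{def.B}
B\;=\;A-\lambda\,v\,a^{\mathsf T}.
\end{equation}
Then $Bv=0$ and $L\widehat A=BL$, so $\chi(t)\le C\|e^{tB}\|$. The matrices $A$
and $B$ induce the same map on the quotient by $v$. Therefore
$\chi(t)\le C(1+t)^de^{\lambda_2t}$ if $\lambda_2>0$, and $\chi$ grows at most
polynomially otherwise. Integration gives the second condition in
\eqref{eq.two} with $\rho(t)=b(e^{\lambda t})$.
\end{proof}

\subsection{The attracting end}

By Lemma~\ref{lem.repel}, the martingale $e^{-\lambda t}\ell\cdot X(t)$ is
bounded in $L^2$. Let $W$ be its limit, so that $\E_kW=\ell\cdot k$. Since
$\lambda N=\ell\cdot X-\ell\cdot Y$ and $\sigma<1$, the same lemma gives
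\begin{equation}\label{eq.N}
e^{-\lambda t}N(t)\;\longrightarrow\;W/\lambda\qquad\text{in $L^2$.}
\end{equation}
Put $\pi_i=\PP_{e_i}(W=0)$. Then $\pi_i<1$ for $i\in D$, and $\pi_i=1$
otherwise. Let $r_0=0$, and let $r_l$ be the time of the $l$-th draw of a
leading ball, with $r_l=\infty$ if there is none.

\begin{lemma}\label{lem.draws}
For every $\zeta\in(0,1)$ there is $c>0$ such that
$\E_k[\zeta^{K(r_l)};\,r_l<\infty]\le e^{-cl}$ for all $k$ and $l$. Moreover,
$\cS=\{W>0\}$ almost surely; in particular $\PP(\cS)>0$.
\end{lemma}

\begin{proof}
Let $x=\mathbf 1-\varepsilon\ell$. For $i\in D$, \eqref{eq.ell} gives
$\E x^{\xi_i}=1-\varepsilon\lambda\ell_i/a_i+o(\varepsilon)$. Fix
$\varepsilon>0$ so small that $x_i\ge\zeta$ and $\E x^{\xi_i}\le e^{-c}<1$ for
all $i\in D$. Subordinate draws do not change $x^{X(t)}$, so induction gives
$\E_k[x^{X(r_l)};\,r_l<\infty]\le e^{-cl}$. This proves the first claim.

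Clearly $W=0$ outside $\cS$. On $\cS$ all $r_l$ are finite, so
$\PP_k(\cS,\,W=0)\le\E_k[\pi^{X(r_l)};\,r_l<\infty]$. This tends to $0$ by the
first claim.
\end{proof}

Define
\begin{equation}
\varphi_i(s)\;=\;\E_{e_i}\exp(-e^{\lambda s}W)\,,\qquad s\in\mathbb R\,.
\end{equation}
Splitting $W$ among the balls present at time $t$ gives
$\varphi(s+t)=u(t;\varphi(s),1)$. Thus $\varphi$ is a characteristic, and it
decreases from $\mathbf 1$ to $\pi$. For $i\in D$ put
$y_i(s)=\varphi_i(s)-\pi_i$ and $w_i=1-\pi_i$, so that $0<y_i(s)<w_i$. The
decay of $y_i$ encodes the left tail of $W$, whose polynomial behaviour is
classical for one colour \cite{Har,Dub}. We need the following version.

\begin{lemma}\label{lem.rates}
For $i\in D$, the limit $\gamma_i=-\lim_{s\to\infty}s^{-1}\log y_i(s)$ exists and
lies in $(0,a_i]$. Moreover, $y_i(s)\ge ce^{-\gamma_is}$ for $s\ge0$.
\end{lemma}

\begin{proof}
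As $\varphi(s)\to\pi$, we have $F(\pi,1)=0$. Expanding the leading components of
$F(\cdot,1)$ at $\pi$ gives
\begin{equation}\label{eq.y}
\dot y\;=\;Qy+G(y)\,,\qquad
G_i(y)=\sum_{|\alpha|\ge2}g_{i\alpha}\,y^\alpha\,.
\end{equation}
Here $g_{i\alpha}\ge0$, $Q_{ij}\ge0$ for $i\ne j$, $Q_{ii}\ge-a_i$, and the
series converge for $0\le y\le w$. In particular,
\begin{equation}\label{eq.slow}
\dot y_i\;\ge\;-a_iy_i\,.
\end{equation}

We first show that the largest real eigenvalue $r$ of $Q$ is negative. Let
$\eta\ge0$ be a left eigenvector for it, and suppose that $r\ge0$. From
$F(\mathbf 1,1)=0$ we get $Qw=-G(w)$, and so
$0\le r\,\eta\cdot w=-\eta\cdot G(w)\le0$. Hence $r=0$, and $G_i$ vanishes
identically whenever $\eta_i>0$. For such $i$ and all $j\in D$ we then have
$Q_{ij}=\partial_jF_i(\mathbf 1,1)=A_{ji}$, so $(Q\ell)_i=\lambda\ell_i$. This
gives $0=\eta\cdot Q\ell=\lambda\,\eta\cdot\ell>0$, a contradiction.

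It follows that $y(s)\to0$ exponentially fast. Define $\gamma_i$ as the lower
limit of $-s^{-1}\log y_i(s)$; by \eqref{eq.slow} it lies in $(0,a_i]$. It
suffices to prove $y_i(s)\ge ce^{-\gamma_is}$. We do so by induction, taking the
colours in increasing order of $\gamma_i$.

Let $J$ be the set of $j$ with $(e^{sQ})_{ij}>0$ for $s>0$, and let $-\kappa$ be
the largest real eigenvalue of $Q$ restricted to $J$. By the Perron--Frobenius
theorem, $\sum_j(e^{sQ})_{ij}$ lies between $ce^{-\kappa s}$ and
$C(1+s)^qe^{-\kappa s}$. Also,
\begin{equation}\label{eq.duhamel}
y_i(s)\;=\;(e^{sQ}y(0))_i+\sum_{j\in J}\int_0^s
(e^{(s-t)Q})_{ij}\,G_j(y(t))\,dt\,.
\end{equation}
Let $m$ be the smallest among $\kappa$ and the numbers $\alpha\cdot\gamma$ such
that $g_{j\alpha}>0$ for some $j\in J$. Given $\varepsilon\in(0,1)$, we have
$y_j(t)\le w_je^{-(1-\varepsilon)\gamma_jt}$ for large $t$ and all $j\in D$.
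Hence $G_j(y(t))\le G_j(w)e^{-(1-\varepsilon)mt}$ for large $t$ and $j\in J$, and
\eqref{eq.duhamel} gives $\gamma_i\ge m$.

If $m=\kappa$, the first term of \eqref{eq.duhamel} gives $y_i(s)\ge ce^{-ms}$.
Otherwise $m=\alpha\cdot\gamma$ with $g_{j\alpha}>0$ and $j\in J$. Since
$|\alpha|\ge2$, every colour $l$ occurring in $\alpha$ has
$\gamma_l<m\le\gamma_i$. By induction $G_j(y(t))\ge ce^{-mt}$, and the range
$s-2\le t\le s-1$ in \eqref{eq.duhamel} gives $y_i(s)\ge ce^{-ms}$ for $s\ge2$.
In both cases the claim follows from $m\le\gamma_i$.
\end{proof}

For a composition $k$ with a leading ball, put
\begin{equation}\label{def.psi}
\psi_k(s)\;=\;\varphi(s)^k-\pi^k\;=\;
\E_k\big[\exp(-e^{\lambda s}W);\,W>0\big]\;=\;
\sum_{\alpha}\binom k\alpha\pi^{k-\alpha}\,y(s)^\alpha ,
\end{equation}
where $\alpha$ is supported on $D$ and $0\ne\alpha\le k$. By
Lemma~\ref{lem.rates}, the decay rate of $\psi_k$ is
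\begin{equation}\label{def.gamma}
\gamma(k)\;=\;\min\{\alpha\cdot\gamma\,:\,\pi^{k-\alpha}>0\}\,,
\end{equation}
with $\alpha$ in the same range. We can now define the critical order:
\begin{equation}\label{def.beta}
\beta\;=\;\min_{\substack{k\text{ attainable}\\ \mu(k)>0}}
\gamma(k)\left(\frac1{\mu(k)}-\frac1\lambda\right),\qquad
p_*\;=\;\frac{\beta}{1-\sigma}\,.
\end{equation}
For Type~I we set $\beta=p_*=\infty$. For Type~II the minimum is attained and
positive, because $\mu(k)$ takes finitely many values and $\gamma(k)$ takes
finitely many values in each bounded interval.

\begin{lemma}\label{lem.attract}
Let $k$ have $k_D\ge1$ leading balls.
\begin{itemize}
\item[(a)] $\PP_k(0<W\le\eta)\ge c_k\,\eta^{\gamma(k)/\lambda}$ for
$0<\eta\le1$.
\item[(b)] Given $\zeta\in(0,1)$ and $0<g<g'$, there are $C$ and
$\zeta_1\in(0,1)$ such that, whenever $\gamma(k)\ge g'$ and $s\ge0$,
\[
\E_k\big[\zeta^{K(s)};\,K(s)>0\big]\;\le\;C\,\zeta_1^{k_D}\,e^{-gs}.
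\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq.slow} and \eqref{def.psi},
$\psi_k(s-\lambda^{-1}\log2)\le C_k\psi_k(s)$. So, for a large enough $L\ge1$
depending on $k$,
\[
\E_k\big[\exp(-e^{\lambda s}W);\,W>Le^{-\lambda s}\big]
\;\le\;e^{-L/2}\,\psi_k(s-\lambda^{-1}\log2)\;\le\;\tfrac12\psi_k(s)\,.
\]
Hence $\PP_k(0<W\le Le^{-\lambda s})\ge\frac12\psi_k(s)\ge c_ke^{-\gamma(k)s}$ for
$s\ge0$.

(b) Choose $s_0$ such that $y_i(s_0+s)\le\frac12w_ie^{-(g/g')\gamma_is}$ for all
$i\in D$ and $s\ge0$. By \eqref{def.psi},
\[
\psi_k(s_0+s)\;\le\;e^{-gs}\prod_{i\in D}(\pi_i+w_i/2)^{k_i}.
\]
Choose $s_1\le s_0$ with $\varphi_i(s_1)\ge\zeta$ for all $i$. On $[s_1,s_0]$ we
have $\psi_k\le\varphi(s_1)^k$. These two bounds give
$\psi_k(s_1+s)\le C\zeta_1^{k_D}e^{-gs}$ for all $s\ge0$.

Finally, let $c=1-\max_{i\in D}\pi_i/\varphi_i(s_1)>0$. The difference
$\varphi(s_1)^{X(s)}-\pi^{X(s)}$ is at least $c\,\zeta^{K(s)}$ if $K(s)>0$, and
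vanishes otherwise. Its expectation is $\psi_k(s_1+s)$.
\end{proof}

\section{Upper bounds}\label{sec.bounds}

In this section $\Phi$ is admissible with exponents $(p,p')$, and $\theta$
satisfies
\begin{equation}\label{eq.theta}
\sigma\le\theta<1\,,\qquad p'(1-\theta)<\beta\,.
\end{equation}
The main case is $\theta=\sigma$, which is allowed when $p'<p_*$. Put
\[
b_\theta(n)=b(n)\,n^{\theta-\sigma}\,,\qquad
\Psi_n(y)=\Phi\left(\frac{\min(|y|,n)}{b_\theta(n)}\right).
\]

\subsection{The generating function of the moments}

\begin{proposition}\label{prop.gf}
The sums
\begin{equation}
I_n\;=\;\sum_{m,k}T(m,k)\,e^{-m/n}\,\Psi_n(k-m\lambda v)
\end{equation}
are bounded for $n\ge2$.
\end{proposition}

\begin{proof}
Let $z=e^{-1/n}$. By \eqref{eq.green},
\[
I_n\;=\;\int_0^\infty\E\big[\Psi_n(Y(t))\,z^{N(t)};\,K(t)>0\big]\,dt\,.
\]
For $t\le t_n$ we have $b(e^{\lambda t})/b_\theta(n)\le e^{-\lambda(t_n-t)/2}$.
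By convexity and Lemma~\ref{lem.repel}(a), the integrand is then at most
$Ce^{-\lambda(t_n-t)/2}$. So this range contributes a bounded amount.

For $t=t_n+s$ we cut the process at time $s$, which corresponds to the flow
identity $u(t_n+s;x,z)=u(s;u(t_n;x,z),z)$. The point of this cut is that there
is $\zeta\in(0,1)$ with
\begin{equation}\label{eq.zeta}
u_i(t_n;\mathbf 1,z)\;=\;\E_{e_i}z^{N(t_n)}\;\le\;\zeta
\qquad(i\in D,\ n\ge2)\,.
\end{equation}
Indeed, each of these numbers is less than $1$, and by \eqref{eq.N} they tend to
$\E_{e_i}e^{-W/\lambda}<1$.

Let $(Y^j,N^j)$, $1\le j\le K(s)$, be the processes $(Y,N)$ of the families
founded by the leading balls present at time $s$. Let $\eta_l$ be the vector of
subordinate balls added at time $r_l$, with $\eta_0$ the subordinate part of
$X_0$. Let $Z_l$ be the process $Y$ of the family founded by $\eta_l$. Each
family is timed from its foundation. These families contain all the balls
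present at time $t_n+s$, and all the draws except the leading draws in $[0,s]$.
Therefore $Y(t_n+s)=Y'+Y''$, where
\[
Y'=\sum_{j=1}^{K(s)}Y^j(t_n)\,,\qquad
Y''=\sum_{l:\,r_l\le s}
\big(Z_l(t_n+s-r_l)-\lambda v\,\mathbf 1_{\{l\ge1\}}\big)\,.
\]
We have $\Psi_n(Y'+Y'')\le C\Psi_n(Y')+C\Psi_n(Y'')$ and
$z^{N(t_n+s)}\le\prod_jz^{N^j(t_n)}$. Also, $K(t_n+s)>0$ implies $K(s)>0$.

\smallskip
\emph{The contribution of $Y'$.} By \eqref{eq.scaling},
$\Psi_n(Y')\le K(s)^{p'}\sum_j\Psi_n(Y^j(t_n))$. Condition on the history up to
time $s$. In the $j$-th term, apply Lemma~\ref{lem.repel}(a) to the $j$-th
family and \eqref{eq.zeta} to the others. The contribution is at most
\[
C\int_0^\infty\E\big[K(s)^{p'+1}\zeta^{K(s)-1}\big]\,ds\;\le\;
C\int_0^\infty\E\big[\zeta^{K(s)/2};\,K(s)>0\big]\,ds\,.
\]
This does not depend on $n$, and it is finite by Lemma~\ref{lem.attract}(b).

\smallskip
\emph{The contribution of $Y''$.} Given the history up to time $s$, the $N^j$
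are independent of $Y''$. By \eqref{eq.zeta} they supply a factor at most
$\zeta^{K(s)}$. For nonnegative numbers $x_l$ we have
$\sum_{l\ge0}x_l\le2\sup_l(l+1)^2x_l$, and so
\[
\Psi_n(Y'')\;\le\;C\sum_{l:\,r_l\le s}(l+1)^{2p'}
\big(1+\Psi_n(Z_l(t_n+s-r_l))\big)\,.
\]
Given the history up to time $r_l$, the process $Z_l$ is independent of the
future of $K$. By the strong Markov property, the contribution is at most
\begin{equation}\label{eq.sum}
C\sum_{l\ge0}(l+1)^{2p'}\,\E\big[J_n(X(r_l),\eta_l);\,r_l<\infty\big]\,,
\end{equation}
where
\[
J_n(k,\eta)\;=\;\int_0^\infty\E_k\big[\zeta^{K(s)};\,K(s)>0\big]\,
\big(1+\E_\eta\Psi_n(Y(t_n+s))\big)\,ds\,.
\]
This vanishes if $k$ has no leading ball. We claim that, for some
$\zeta_1\in(0,1)$,
\begin{equation}\label{eq.J}
J_n(k,\eta)\;\le\;C\,\zeta_1^{k_D}\big(1+\Phi(|\eta|)\big)
\end{equation}
whenever $k$ is attainable and $\eta\le k$ consists of subordinate balls.

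As $\mu(k)$ takes finitely many values, we may fix $\mu=\mu(k)$. Note that
$\mu(\eta)\le\mu\le\theta\lambda$. We shall choose $\kappa>0$, $g'$, and a
function $\rho$ allowed for $\eta$ in Lemma~\ref{lem.repel}, all depending on $k$
only through $\mu$, such that
\begin{equation}\label{eq.choice}
p'\kappa<g'\le\gamma(k)\,,\qquad
\min\big(\rho(t_n+s),n\big)\le C\,b_\theta(n)\,e^{\kappa s}.
\end{equation}
If $\mu=0$, take $g'=\min_i\gamma_i$, $\kappa<\min(g'/p',\lambda/2)$, and
$\rho(t)=e^{\kappa t}$.

If $\mu>0$, take $g'=\beta/(1/\mu-1/\lambda)$, which is at most $\gamma(k)$ by
\eqref{def.beta}. By \eqref{eq.theta} we can choose $\kappa$ with
\[
\frac{1-\theta}{1/\mu-1/\lambda}\;<\;\kappa\;<\;\frac{g'}{p'}\,.
\]
There are two subcases.
\begin{itemize}
\item If $\mu<\theta\lambda$, choose $\nu\in(\mu,\theta\lambda)$ with
$(1-\theta)/(1/\nu-1/\lambda)\le\kappa$, and put $\rho(t)=e^{\nu t}$. With
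$\varepsilon=(1-\theta)/(1-\nu/\lambda)\in(0,1)$,
\[
\min\big(\rho(t_n+s),n\big)\;\le\;
\big(n^{\nu/\lambda}e^{\nu s}\big)^{\varepsilon}\,n^{1-\varepsilon}
\;=\;n^\theta e^{\varepsilon\nu s}\;\le\;b_\theta(n)\,e^{\kappa s}.
\]
\item If $\mu=\theta\lambda$, then $\theta=\sigma$ and $\kappa>\sigma\lambda$.
Put $\rho(t)=b(e^{\lambda t})$. Then
$\rho(t_n+s)\le b(n)\,b(e^{\lambda s})\le Cb(n)e^{\kappa s}$.
\end{itemize}
This establishes \eqref{eq.choice}.

Now $\min(|y|,n)\le\min(\rho,n)\max(1,|y|/\rho)$ for every $\rho>0$. Hence
\eqref{eq.scaling}, \eqref{eq.repel} and \eqref{eq.choice} give
\[
1+\E_\eta\Ps_n(Y(t_n+s))\;\le\;C\,e^{p'\kappa s}\big(1+\Phi(|\eta|)\big)\,.
\]
Lemma~\ref{lem.attract}(b), with $p'\kappa<g<g'$, now proves \eqref{eq.J}.

For $l\ge1$ we have $K(r_l)\ge K(r_{l-1})-1$. The conditional expectation of
$\Phi(|\eta_l|)$, given the history up to $r_{l-1}$, is at most
$\max_i\E\Phi(|\xi_i|)$. By \eqref{eq.J} and Lemma~\ref{lem.draws}, the sum
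\eqref{eq.sum} is at most $C\sum_l(l+1)^{2p'}e^{-cl}<\infty$.
\end{proof}

\subsection{Individual moments}

Proposition~\ref{prop.gf} controls only an average over the number of draws.
This is enough, because the drift of $Y_n$ is itself bounded by such averages.

\begin{proposition}\label{prop.each}
$\displaystyle\sup_{n\ge1}\,
\E\big[\Phi(|Y_n|/b_\theta(n));\,K_n>0\big]<\infty$.
\end{proposition}

\begin{proof}
On the event $E_m=\{K_m>0\}$, the conditional mean of $Y_{m+1}-Y_m$ is
\[
\Delta_m\;=\;\frac{AX_m}{a\cdot X_m}-\lambda v\;=\;
\frac{BY_m}{\lambda m+a\cdot Y_m}\,,
\]
with $B$ as in \eqref{def.B}. Put $\Delta_m=0$ outside $E_m$. The first
expression is bounded, being a convex combination of the vectors
$\E\xi_i-\lambda v$. Use the second one when $|a\cdot Y_m|\le\lambda m/2$. This
gives
\begin{equation}\label{eq.drift}
|\Delta_m|\;\le\;\frac Cm\,\min(|Y_m|,m)\,\mathbf 1_{E_m}\qquad(m\ge1)\,.
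\end{equation}
Let $M_n=\sum_{m<n}\mathbf 1_{E_m}(Y_{m+1}-Y_m-\Delta_m)$. The events $E_m$
decrease, so
\begin{equation}\label{eq.doob}
Y_n\;=\;X_0+M_n+\sum_{m<n}\Delta_m\qquad\text{on $E_n$.}
\end{equation}
The increments of the martingale $M$ have bounded conditional variances and
bounded $\Phi$-moments. Hence \eqref{eq.burk}, or Jensen's inequality if $p<2$,
gives $\E\Phi(|M_m|/\sqrt n)\le C$ for $m\le n$.

By \eqref{eq.doob}, $a\cdot X_m\le C_1(n+|M_m|)$ on $E_m$ for $m\le n$. So either
$a\cdot X_m\le2C_1n$ or $|M_m|>n$. In the second case
$\Psi_n(Y_m)\le\Phi(|M_m|/\sqrt n)$. Therefore
\begin{equation}\label{eq.cesaro}
\frac1n\sum_{m=1}^n\E\big[\Psi_n(Y_m);\,E_m\big]\;\le\;2eC_1I_n+C\;\le\;C\,.
\end{equation}

Let $\|Z\|_\Phi=\inf\{r>0:\E\Phi(|Z|/r)\le1\}$ be the Luxemburg norm. By
\eqref{eq.drift},
\[
\sum_{n/2<m\le n}|\Delta_m|\;\le\;
\frac Cn\sum_{m=1}^n\min(|Y_m|,n)\,\mathbf 1_{E_m}\,.
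\]
By Jensen's inequality and \eqref{eq.cesaro}, the right side has norm at most
$Cb_\theta(n)$. Split the sum in \eqref{eq.doob} into dyadic blocks. As
$b_\theta(n)/\sqrt n$ is nondecreasing,
\[
\|Y_n\mathbf 1_{E_n}\|_\Phi\;\le\;C\sqrt n+C\sum_{1\le2^j<2n}b_\theta(2^j)
\;\le\;C\,b_\theta(n)\,.
\]
The proposition follows from \eqref{eq.scaling}.
\end{proof}

\section{Convergence of moments}\label{sec.moments}

The following result covers both types.

\begin{theorem}\label{theo.UI}
Assume {\rm(H1)--(H3)}. Let $1\le p<p_*$, and suppose that $\E|\xi_i|^p<\infty$
for all $i$. Then, conditionally on $\cS$, the random variables $|Y_n/b(n)|^p$
are uniformly integrable.

If {\rm(H4)} also holds, then, conditionally on $\cS$:
\begin{itemize}
\item[(a)] For $\lambda_2\le\lambda/2$, all mixed and absolute moments of
$Y_n/b(n)$ of order at most $p$ converge to those of the Gaussian limit.
\item[(b)] For $\lambda_2>\lambda/2$, the convergence \eqref{eq.large} holds in
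$L^p$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\cS\subset\{K_n>0\}$ and $\PP(\cS)>0$. By Proposition~\ref{prop.each}
with $\theta=\sigma$, uniform integrability follows if there is an admissible
$\Phi$ with upper exponent $p'<p_*$ and $\Phi(y)/y^p\to\infty$.

For $p<2$ take $\Phi(y)=y^{p'}$ with $p<p'<\min(2,p_*)$. For $p\ge2$ choose
$p<p'<\min(2p,p_*)$, and put
\[
\Phi_L(y)\;=\;\int_0^y\min\big(t^{p-1},\,L^{p-p'}t^{p'-1}\big)\,dt\,.
\]
Each $\Phi_L$ is convex and satisfies \eqref{eq.scaling}, and
$\Phi_L(y)/y^p\to1/p$ as $y\to\infty$. By dominated convergence we can choose
$L_j\ge2^j$ with $\E\Phi_{L_j}(|\xi_i|)\le2^{-j}$ for all $i$. Then
$\Phi=\sum_{j\ge1}\Phi_{L_j}$ has the required properties.

Part (a) follows from uniform integrability and convergence in distribution.
For (b), \eqref{eq.large} shows that $U_\omega$ is the almost sure limit of
$(\log n)^{-1}\sum_{m\le n}m^{-1-\mathrm i\omega}Y_m/b(m)$. These averages are
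bounded in $L^p$, so $U_\omega\in L^p$ by Fatou's lemma. The $p$-th powers of the
norms of the differences in \eqref{eq.large} are therefore uniformly
integrable.
\end{proof}

\subsection{Type I urns}

Here $p_*=\infty$, so Theorem~\ref{theo.UI} has the following consequence.

\begin{corollary}\label{cor.I}
Consider an urn of Type~I satisfying {\rm(H1)--(H4)}, for instance any
irreducible urn satisfying {\rm(H1)} with $\lambda>0$ and $X_0\ne0$. Conclusions
{\rm(a)} and {\rm(b)} of Theorem~\ref{theo.UI} hold for every $p\ge1$ for which
the replacements have a finite $p$-th moment. In particular, if
$\lambda_2\le\lambda/2$ and $\Sigma$ is the covariance matrix of the Gaussian
limit, then
\[
\E(X_n\mid\cS)=n\lambda v+o(b(n))\,,\qquad
\operatorname{Cov}(X_n\mid\cS)=b(n)^2\,\big(\Sigma+o(1)\big)\,.
\]
\end{corollary}

\subsection{Type II urns}

Now the leading balls may start so slowly that the subordinate ones fill the
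urn. This has polynomially small probability, and it determines the high
moments.

\begin{theorem}\label{theo.II}
For an urn of Type~II satisfying {\rm(H1)--(H3)}, there are $\delta,c>0$ such
that, for all large $n$,
\begin{equation}\label{eq.lower}
\PP\big(|Y_n|\ge\delta n\mid\cS\big)\;\ge\;c\,n^{-\beta}.
\end{equation}
If $p\ge\max(1,p_*)$ and $\E|\xi_i|^p<\infty$ for all $i$, then
\begin{equation}\label{eq.anomalous}
\E\big(|Y_n|^p\mid\cS\big)\;=\;n^{p-\beta+o(1)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $k$ attain the minimum in \eqref{def.beta}, and put $\mu=\mu(k)$ and
$\delta=\frac\lambda2\sum_{i\in D}v_i>0$. Then $|Y_n|\ge2\delta n-K_n$. The urn
reaches $k$ at some fixed step with positive probability. So \eqref{eq.lower}
follows from
\begin{equation}\label{eq.goal}
\PP_k(\cS,\ K_n\le\delta n)\;\ge\;c\,n^{-\beta}.
\end{equation}

Let $N'(t)$ count the draws in the family founded by the subordinate balls of
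$k$. Among the colours that they can produce there is a communicating class
whose block of $A$ has largest real eigenvalue $\mu$. With positive probability
the family contains a ball of this class at time $1$. The descendants of that
ball within the class form an irreducible urn, to which \eqref{eq.N} applies
with $\mu$ in place of $\lambda$. Hence there is $C_0$ such that, for large $n$,
\[
\PP_k\big(N'(t)\ge n\big)\;\ge\;c\,,\qquad\text{where } t=\mu^{-1}\log n+C_0\,.
\]

The variable $W$ depends only on the families of the leading balls of $k$, so it
is independent of $N'$. Fix $\varepsilon>0$. By Lemma~\ref{lem.attract}(a), the
event
\[
\mathcal E\;=\;\big\{N'(t)\ge n,\ \ 0<W\le\varepsilon ne^{-\lambda t}\big\}
\]
has probability at least
$c_\varepsilon(n^{1-\lambda/\mu})^{\gamma(k)/\lambda}=c_\varepsilon n^{-\beta}$
for large $n$. On $\mathcal E$ the event $\cS$ occurs and $\tau_n\le t$, so
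$e^{\lambda\tau_n}W\le\varepsilon n$.

Given the history up to $\tau_n<\infty$, the variable $e^{\lambda\tau_n}W$ has
the law of $W$ under $\PP_{X_n}$. Markov's inequality therefore gives
\[
\PP_k(\mathcal E,\ K_n>\delta n)\;\le\;
e^{\varepsilon n}\Big(\max_{i\in D}\varphi_i(0)\Big)^{\delta n}.
\]
For small $\varepsilon$ this decays exponentially, which proves \eqref{eq.goal}.

The lower bound in \eqref{eq.anomalous} follows from \eqref{eq.lower}. For the
upper bound, $p\ge p_*$ means that $1-\beta/p\ge\sigma$. Apply
Proposition~\ref{prop.each} with $\Phi(y)=y^p$ and any $\theta\in(1-\beta/p,1)$,
and let $\theta$ decrease to $1-\beta/p$.
\end{proof}

For the central limit theorem on the scale $\sqrt n$, this settles the
borderline order as well.

\begin{corollary}\label{cor.iff}
Assume {\rm(H1)--(H4)} and $\lambda_2<\lambda/2$. Let $p\ge1$, and suppose that
$\E|\xi_i|^p<\infty$ for all $i$. Then $\E(|Y_n/\sqrt n|^p\mid\cS)$ converges to
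the corresponding moment of the Gaussian limit if and only if $p<2\beta$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{theo.UI}. Conversely, convergence of this moment
together with convergence in distribution implies uniform integrability. If
$p\ge2\beta$, then \eqref{eq.lower} shows that the event
$\{|Y_n/\sqrt n|\ge\delta\sqrt n\}$ contributes at least $cn^{p/2-\beta}\ge c$ to
the moment. This rules out uniform integrability.
\end{proof}

\noindent\textbf{Remark:}
When $\lambda_2\ge\lambda/2$, the normalized $p$-th moments are bounded for
$p<p_*$ and diverge like a power of $n$ for $p>p_*$. At $p=p_*$,
\eqref{eq.anomalous} determines them only up to a factor $n^{o(1)}$.

\appendix

\section{Special families}\label{sec.cases}

\subsection{Urns without removals}

Suppose that $\xi_i\ge0$ for all $i\in D$. Then $\cS$ is certain, and $\pi_i=0$
for $i\in D$. By \eqref{eq.char},
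\[
\frac{\dot\varphi_i(s)}{\varphi_i(s)}\;=\;a_i\big(\E\,\varphi(s)^{\xi_i}-1\big)
\;\longrightarrow\;-a_i\,\PP(\ell\cdot\xi_i>0)\qquad(s\to\infty)\,.
\]
Hence $\gamma_i=a_i\PP(\ell\cdot\xi_i>0)$ and
$\gamma(k)=\sum_{i\in D}\gamma_ik_i$. This gives \eqref{eq.explicit}.

\subsection{A two-colour family}\label{app.two}

Take $a=(1,1)$, $\xi_1=(\lambda,1)$ and $\xi_2=(0,\mu)$, with integers
$\lambda>2\mu\ge2$. Let $X_0=(k_1,k_2)$ with $k_1\ge1$. Then (H1)--(H4) hold,
$D=\{1\}$, $\gamma_1=1$, and $Y_n/\sqrt n$ has a Gaussian limit. If $k_2=0$, a
leading ball must be drawn before a subordinate one appears. Therefore
\[
\beta\;=\;\left(\frac1\mu-\frac1\lambda\right)\times
\begin{cases}
k_1 & \text{if $k_2>0$,}\\
k_1+\lambda & \text{if $k_2=0$.}
\end{cases}
\]
The choice $\lambda=3$, $\mu=1$ gives the last two rows of
Table~\ref{table.examples}. For $X_0=(1,0)$ the first five moments converge and
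the sixth diverges. For $X_0=(1,1)$ we have $\E Y_n=o(\sqrt n)$ by
Theorem~\ref{theo.UI}. By \eqref{eq.anomalous}, the trace of the covariance
matrix of $X_n$ is then $n^{4/3+o(1)}$. So the second part of
Question~\ref{q.main} has a negative answer for this urn.

\subsection{Real replacements}\label{app.real}

Suppose that $X_0\ne0$ and the $\xi_i$ have nonnegative real entries, that
$\E|\xi_i|^2<\infty$, and that $A$ is irreducible with $\lambda>0$. The uniform
integrability in Theorem~\ref{theo.UI} then holds with $p_*=\infty$.

To see this, let $X(t)$ jump by $\xi_i$ at rate $a_iX_i(t)$, and put $K=|X|$. A
process started at $k+k'$ is still the sum of independent processes started at
$k$ and $k'$. Formula \eqref{eq.green} holds with the sum over $k$ read as an
expectation. The proofs of Lemma~\ref{lem.repel}(a), with $1+|k|$ in place of
$|k|$, and of the first claim of Lemma~\ref{lem.draws} are unchanged.

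In the proof of Proposition~\ref{prop.gf}, split $X(s)$ into at most $K(s)+q$
pieces, each of one colour and of mass at most $1$, and all but $q$ of mass
exactly $1$. Now $Y''=-\lambda vN(s)$. The integrand at time $t_n+s$ is therefore
at most $C\,\E[(1+N(s))^{p'}\zeta^{K(s)/2}]$. We have $a\cdot X_m\ge a\cdot X_0$
and $r_m=\tau_m$. So \eqref{eq.green} and Lemma~\ref{lem.draws} bound the
integral over $s$ by $C\sum_m(1+m)^{p'}e^{-cm}$. The proofs of
Proposition~\ref{prop.each} and of uniform integrability then apply as they
stand.

\end{document}
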